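# Dehn twists on the Springer resolution generate the Artin group in every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Wang and Xue showed that Arnold's family Dehn twists on $T^*(G/B)$ represent the ADE Artin groups by symplectic mapping classes with a condition at infinity. They proved faithfulness in type $A$ and left types $D$ and $E$ open. We prove that the representation exists and is faithful for every complex semisimple group. Faithfulness persists without equivariance and under a much weaker condition at infinity, for which we find the sharp threshold. We also bound the growth of Lagrangian intersections under iteration from below.

## 1. Introduction

### Setting

Let $G$ be a connected complex semisimple group, $K$ a maximal compact subgroup, $B$ a Borel subgroup and $T=K\cap B$. Let $W$ be the Weyl group, with simple roots $\alpha_i$, simple reflections $s_i$ and longest element $w_0$. Let $\mathrm{Br}$ be its Artin group, with generators $\sigma_i$.

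Put $X=G/B=K/T$ and $M=T^*X$, with its real symplectic form $d\theta$. Let $\mu:M\to\mathfrak g$ be the Springer map. Fix an invariant inner product on $\mathfrak k$, let $\langle\,,\rangle$ be the real part of its Hermitian extension to $\mathfrak g$, and set $|p|=|\mu(p)|$.

An *isotopy* is a path $(f_s)_{s\in[0,1]}$ of symplectomorphisms of $M$ that is continuous in the compact-open $C^\infty$ topology. Following [Jin, GWX], consider two conditions on a symplectomorphism $f$.

- **(i)** $|\mu(f(p))-\mu(p)|=o(|p|)$ as $|p|\to\infty$.
- **(ii)** For each compact set $C$ of unit covectors with regular Springer image, there is $R_C$ such that $f(rp)=rp$ for $p\in C$ and $r\ge R_C$.

Let $\mathscr S$ be the group of all symplectomorphisms satisfying (i). Let $\mathscr S_K\subset\mathscr S$ consist of the $K$-equivariant ones that also satisfy (ii). As in [GWX, §3.2], a path in either group is an isotopy in that group along which (i) holds uniformly. The radius $R_C$ may depend on $s$.

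Each simple root gives a family Dehn twist $\tau_i\in\mathscr S_K$, going back to Arnold [A] and recalled in §2. For a word $b$ in the $\sigma_i^{\pm1}$, write $\tau_b$ for the corresponding composite. We fix a reduced word for each $w\in W$ and regard $w$ as a positive braid.

### Previous results

For $K=SU(N)$, Jin [Jin, Theorem 1.4] constructed a surjection $\mathscr S_K\to\mathrm{Br}$ with $\tau_i\mapsto\sigma_i$, and proved that it is a homotopy equivalence for $N\le3$. Jin conjectured that $\mathscr S_K$ and its non-equivariant version are homotopy equivalent to $\mathrm{Br}$ in general.

Gong, Wang and Xue [GWX, Theorem B] proved that $\sigma_i\mapsto[\tau_i]$ defines a homomorphism $\rho_{\rm flag}:\mathrm{Br}\to\pi_0\mathscr S_K$ in types $A,D,E$, and that it is injective in type $A$. They state injectivity in types $D$ and $E$ as an open problem. Their type $A$ argument reads a braid from a disc in a reduced space, and it requires equivariance.

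### New results

**Theorem 1.** *For every connected complex semisimple $G$, the assignment $\sigma_i\mapsto[\tau_i]$ defines an injective homomorphism $\rho_{\rm flag}:\mathrm{Br}\to\pi_0\mathscr S_K$. Its composite with $\pi_0\mathscr S_K\to\pi_0\mathscr S$ is also injective.*

This solves the problem of [GWX] and adds the types $B,C,F,G$. The second assertion strengthens their theorem even in type $A$.

Injectivity follows from a sharp statement. Define the *deflection* of an isotopy by
$$\Theta(f_\bullet)=\limsup_{|p|\to\infty}\ \max_s\ \angle\big(\mu(f_s(p)),\mu(p)\big)\in[0,\pi].$$
Paths in $\mathscr S$ have deflection $0$.

**Theorem 2.** *Suppose $b$ represents a nontrivial element of $\mathrm{Br}$. Then every isotopy from $\tau_b$ to the identity has deflection at least $\pi/2$. If $b$ maps to $1\in W$, there is such an isotopy, $K$-equivariant, with deflection exactly $\pi/2$.*

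The method also detects exponential complexity on $M$ itself, whereas [GWX] first passes to a Slodowy slice. Let $\mathcal H_q$ be the quotient of $\mathbb C[\mathrm{Br}]$ by the relations $(\sigma_i-q)(\sigma_i+1)=0$. Let $r_q(b)$ be the spectral radius of $b$ in $\mathcal H_q$. Put $o=eT$ and $L=T_o^*X$.

**Theorem 3.** *Let $f$ lie in the path component of $\tau_b$ in $\mathscr S$. For almost every $y\in X$, the intersections below are finite and transverse, and*
$$\liminf_{n\to\infty}\frac1n\log\sum_{w\in W}\#\big(f^n(L)\cap\tau_w^{-1}(T_y^*X)\big)\ \ge\ \sup_{|q|=1}\log r_q(b).$$
*In ADE type the right side is at least $\sum_\lambda\log\max(1,|\lambda|)$. Here $\lambda$ runs, with multiplicity, over the eigenvalues of the action $M_b$ of $b$ on the first homology of the ADE plumbing of annuli.*

For Penner words, the spectral radius of $M_b$ is the stretch factor $\Lambda_b$ [GWX, §4.4], so the rate is at least $\log\Lambda_b>0$.

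We do not prove that $\rho_{\rm flag}$ is onto, so we do not settle Jin's conjecture. Theorem 3 concerns intersection growth on a noncompact manifold, and we claim no topological entropy bound from it.

### Method and credit

The twists have long been expected to correspond to the Deligne–Rouquier action on sheaves on $X$. See [KT], which credits Seidel, and [Jin, §§1, 2.1], which sketches an approach through the Fukaya category. We prove an intersection inequality in this spirit (Proposition 8). It needs no control of derivatives at infinity. The proof uses Tamarkin's extra variable [T] and sheaf quantization [GKS].

The algebraic input (Proposition 7) is a sheaf version of the faithfulness theorems of Brav–Thomas [BT] and Jensen [Je]. We prove the form we need, following the normal-form strategy of those papers and of Hirano–Wemyss [HW].

## 2. The twists

Let $Z\mapsto Z^*$ be the conjugate-linear involution of $\mathfrak g$ that is $-1$ on $\mathfrak k$. Write $M=K\times_T\mathfrak t^\perp$, so that $\theta=\langle\xi,k^{-1}dk\rangle$. Each $\xi\in\mathfrak t^\perp$ is uniquely $Z-Z^*$ with $Z$ in the nilradical $\mathfrak n$ of $\operatorname{Lie}B$. Up to an irrelevant constant, $\mu[k,\xi]=\operatorname{Ad}_kZ$.

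Fix $i$, and let $e_i$ be the standard root vector of the corresponding $\mathfrak{sl}_2$. Write $Z=ze_i+Z'$, with $Z'$ in the sum of the other positive root spaces. That sum is stable under this $\mathfrak{sl}_2$. Put
$$r=|z|,\qquad u=(ze_i-\bar ze_i^*)/r .$$
The number $\kappa_i=|u|^2$ is a constant.

A *profile* is a function $a:[0,\infty)\to\mathbb R$ such that $a-\pi/2$ extends to a smooth odd function. Define
$$\tau_{i,a}[k,\xi]=[kg,\operatorname{Ad}_{g^{-1}}\xi],\qquad g=\exp(a(r)u).$$
This extends smoothly over $r=0$. Indeed, $\exp((a-\pi/2)u)$ is smooth in $z$, and $\exp(\pi u/2)$ lies in the fixed coset of $T$ representing $s_i$. The formula replaces $Z$ by $ze_i+\operatorname{Ad}_{g^{-1}}Z'$. In particular $z$ is unchanged, so using $g^{-1}$ in place of $g$ gives the inverse map.

The twist $\tau_i$ of [GWX, §3.1] is $\tau_{i,a}$ for a compactly supported profile equal to $\pi/2$ near $0$.

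**Lemma 4.** *The map $\tau_{i,a}$ is a $K$-equivariant symplectomorphism preserving $\operatorname{Ad}_k\xi$, and hence $|p|$. Moreover,*
$$\tau_{i,a}^*\theta-\theta=\kappa_i\,r\,da,\qquad |\mu(\tau_{i,a}^{\pm1}p)-\mu(p)|\le \mathrm{const}\cdot r|a(r)|. \tag{1}$$

*Proof.* On the dense set $r>0$,
$$\tau_{i,a}^*\theta-\theta=\langle\xi,dg\,g^{-1}\rangle=r\Big\langle u,\int_0^1\operatorname{Ad}_{\exp(sau)}d(au)\,ds\Big\rangle=r\langle u,d(au)\rangle=\kappa_ir\,da .$$
This form is closed, so the map is symplectic. The change in $\mu$ is $\operatorname{Ad}_k(\operatorname{Ad}_{g^{\pm1}}-1)(ze_i)$, which gives the estimate. The other claims follow from the formula. ∎

Call $a$ *tame* if $ra(r)$ is bounded. Tame profiles give elements of $\mathscr S$, and linear interpolation between them gives paths in $\mathscr S$.

If $\mu(p)$ is regular then $r(p)>0$. Since $r$ is continuous and homogeneous, compactly supported profiles give elements of $\mathscr S_K$. Interpolating between such profiles gives paths in $\mathscr S_K$.

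### The Artin relations

For $c>0$, let $a_c(r)=\pi/2-\arctan(r/c)$. This profile is tame. For regular $\lambda\in\sqrt{-1}\,\mathfrak t$, consider the twisted moment map (compare Rossmann [Ros])
$$\mu_\lambda[k,\xi]=\operatorname{Ad}_k(\lambda+Z).$$
It is injective, because the Borel subalgebras containing a regular semisimple element are distinguished by the image of that element in the abstract Cartan algebra.

**Lemma 5.** *If $c=\alpha_i(\lambda)>0$, then $\mu_{s_i\lambda}\circ\tau_{i,a_c}=\mu_\lambda$.*

*Proof.* By continuity and conjugation by $T$, we may assume $z=r>0$. For $\tan a=c/r$,
$$g=\begin{pmatrix}\cos a&\sin a\\-\sin a&\cos a\end{pmatrix}\quad\text{satisfies}\quad g^{-1}\begin{pmatrix}c/2&r\\0&-c/2\end{pmatrix}g=\begin{pmatrix}-c/2&r\\0&c/2\end{pmatrix}.$$
The component of $\lambda$ in $\ker\alpha_i$ commutes with $g$. Hence $\operatorname{Ad}_{g^{-1}}(\lambda+Z)=s_i\lambda+ze_i+\operatorname{Ad}_{g^{-1}}Z'$, as required. ∎

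Take $\lambda$ regular and dominant. For a reduced expression $w=s_{i_m}\cdots s_{i_1}$, the numbers $c_k=\alpha_{i_k}(s_{i_{k-1}}\cdots s_{i_1}\lambda)$ are positive. By Lemma 5,
$$\tau_{i_m,a_{c_m}}\circ\cdots\circ\tau_{i_1,a_{c_1}}=\mu_{w\lambda}^{-1}\circ\mu_\lambda. \tag{2}$$
The right side does not depend on the reduced expression.

Apply (2) to the two sides of an Artin relation. We obtain a relator in twists with profiles $a_c$ that is exactly the identity. Choose a compactly supported cutoff $\chi$ equal to $1$ near $0$. Let $f_s$ be this relator with each $a_c(r)$ replaced by $\chi(sr)a_c(r)$.

Then $f_0=\mathrm{id}$, and $f_s\in\mathscr S_K$ for $s>0$. On each compact set, $f_s=\mathrm{id}$ for small $s$. By (1), $|\mu\circ f_s-\mu|$ is bounded uniformly in $s$. So $f_s$ is a path in $\mathscr S_K$; here we use that $R_C$ may depend on $s$. Interpolating compactly supported profiles joins $f_1$ to the same relator in the $\tau_i$. **Thus $\rho_{\rm flag}$ is well defined in every type.**

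### A generating function

Let $\pi_i:X\to G/P_i$ be the $\mathbb P^1$-bundle associated with $\alpha_i$. Give its fibres the $K$-invariant round metric of radius one. Put
$$O_i=\{(x,x'):\pi_i(x)=\pi_i(x'),\ x\ne x'\}.$$
Let $\vartheta\in(0,\pi/2]$ be half the distance from $x$ to $x'$, and set $S=\sqrt{\sin\vartheta}$. This function is smooth on $O_i$, since $\sin\vartheta$ is half the chordal distance.

The function $\kappa_i^{-1}\frac{d}{d\vartheta}\sqrt{\sin\vartheta}$ is a decreasing diffeomorphism $(0,\pi)\to\mathbb R$, odd about $\pi/2$. Its inverse restricts to a profile with $a(r)=O(r^{-2})$. Let $\phi_i$ be the twist with this tame profile, and $\phi_b$ the composite for a word $b$. Then $\phi_b$ and $\tau_b$ are joined by a path in $\mathscr S$.

**Lemma 6.** *Let $p\in T_x^*X$ and $p'\in T_{x'}^*X$. Then $p'=\phi_i^{\pm1}(p)$ if and only if $(x,x')\in O_i$ and $(-p,p')|_{TO_i}=\pm dS$.*

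*Proof.* By symmetry it suffices to treat $\phi_i$. The base points of $p$ and $\phi_i(p)$ define a $K$-equivariant map $M\to O_i$ with $\vartheta=a(r)$. The $K$-orbits in $O_i$ are the level sets of $\vartheta$, and $a'\ne0$. So this map is a submersion where $r>0$.

By (1), $\phi_i^*\theta-\theta$ is the pullback of $dS$. This gives the stated condition for $r>0$, and everywhere by continuity.

The condition defines an affine bundle over $O_i$, which is a connected manifold of dimension $\dim M$. The graph of $\phi_i$ is a closed submanifold of it of the same dimension, so the two coincide. ∎

## 3. Stalks detect braids

Sheaves have coefficients in $\mathbb Q$. Let $\mathcal D$ be the bounded derived category of complexes on $X$ that are constructible for the Bruhat cells $X_w=Bw^{-1}B/B$. We use its perverse t-structure. A *constituent* of a complex is a simple subquotient of its perverse cohomology. Let $\delta$ be the skyscraper sheaf at $o$.

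For $j:O_i\hookrightarrow X\times X$, let $J_i$ and $J_i^{-1}$ be the integral transforms with kernels $j_!\mathbb Q[1]$ and $Rj_*\mathbb Q[1]$. Put $C_i=\pi_i^*R\pi_{i*}[1]$. We use the following standard facts.

**(F1)** The functors $J_i^{\pm1}$ are mutually inverse and satisfy the Artin relations [D2, Rou]. Write $J_b$ for their composites. Then $\Delta_w:=J_w\delta=\mathbb Q_{X_w}[\ell(w)]$, and there are distinguished triangles
$$F\to J_iF\to C_iF\xrightarrow{+1},\qquad C_iF\to J_i^{-1}F\to F\xrightarrow{+1}. \tag{3}$$

**(F2)** Call $i$ a *descent* of a simple perverse sheaf $P$ if $P$ is pulled back by $\pi_i$. In that case $J_iP=P[-1]$. Otherwise $C_iP$ is perverse [BBD, §4.2], and so are $J_i^{\pm1}P$ by (3). Every constituent of any $C_iF$ has descent $i$. The only simple object with no descent is $\delta$.

**(F3)** If $P$ is simple and $[P]=\sum n_w[\Delta_w]$, then
$$\sum_w n_w\,e^{-w^{-1}\rho-\rho}\prod_{\alpha>0}(1-e^{-\alpha})^{-1}$$
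is the character of a simple highest weight module. Here $\rho$ is the half-sum of the positive roots. This is the Kazhdan–Lusztig character formula [BB, BK].

**Proposition 7.** *If $b\ne1$ in $\mathrm{Br}$, there is $w\ne w_0$ such that $J_wJ_b\delta$ has nonzero stalks on the open cell $X_{w_0}$.*

*Proof.* Assume that all these stalks vanish. We show that $b=1$.

*Step 1: $J_b$ is isomorphic to the identity.* Let $X_v$ be a cell of maximal dimension on which $J_b\delta$ is nonzero, and put $w=w_0v^{-1}$. Then $J_w\Delta_v=\Delta_{w_0}$. If $v'\neq v$ and $\ell(v')\le\ell(v)$, then $J_w\Delta_{v'}$ vanishes on $X_{w_0}$, because no subword $w'$ of $w$ satisfies $w'v'=w_0$. Filtering $J_b\delta$ by cells shows that $J_wJ_b\delta$ is nonzero on $X_{w_0}$. Hence $v=1$.

The kernel of $J_b$ is constructible for the $G$-orbits on $X\times X$, and it restricts to $J_b\delta$ on $\{o\}\times X$. So it is supported on the diagonal. Its stalk there is one-dimensional, because $J_b$ is an equivalence. Since $X$ is simply connected, $J_b$ is a shift $[n]$.

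By (3) and (F2), each $J_i^{\pm1}$ preserves the multiplicity of $\delta$ in each perverse degree. Thus $n=0$. Since $J_i\mathbb Q_X=\mathbb Q_X[-1]$, the exponent sum of $b$ is also zero.

*Step 2: a positive class.* Identify $K_0(\mathcal D)$ with $\mathbb Z[W]$ by $[\Delta_w]\mapsto w$. By (3), $J_i$ acts as an involution on this group. By (F1), it therefore acts as left multiplication by $s_i$. The additive map $c$ defined by $c(\Delta_w)=-w\rho$ satisfies $c(J_i^{\pm1}F)=s_ic(F)$.

Let $P$ be simple with descent $i$, and write $[P]=\sum n_ww$. Then $s_i[P]=-[P]$. So $\sum n_w=0$, and $c(P)=d_P\alpha_i$ for some real $d_P$.

Evaluate the character in (F3) by $e^\nu\mapsto e^{t(\nu,\rho)}$ with $t>0$. The series converge, and we get
$$\sum_w n_we^{-t(w\rho,\rho)}>0 .$$
This function vanishes at $t=0$, so its derivative $(c(P),\rho)$ there is nonnegative. Hence $d_P\ge0$.

*Step 3: a quotient category.* Let $\mathcal D'\subset\mathcal D$ consist of the complexes with no constituent $\delta$. Let $\mathcal N\subset\mathcal D'$ consist of those whose constituents all have $c=0$.

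Both subcategories are stable under $J_i^{\pm1}$. For $\mathcal D'$ this was shown in Step 1. If $P\in\mathcal N$ is simple, then $J_i^{\pm1}P$ is a shifted perverse sheaf in $\mathcal D'$ with $c=0$. By Step 2, all its constituents have $c=0$.

The subcategory $\mathcal N$ is defined by a Serre subcategory of the heart. So the t-structure descends to $\mathcal C=\mathcal D'/\mathcal N$, and its heart $\mathcal A$ is the Serre quotient (truncate roofs; see [CR, §3]).

Every object of $\mathcal A$ has finite length. A simple object $P$ has a unique descent $i$, its *colour*, and $c(P)\in\mathbb R_{>0}\alpha_i$. By (F2),
$$J_iP=P[-1],\qquad J_j^{\pm1}P\in\mathcal A\quad(j\ne i). \tag{4}$$
Every colour occurs: the simple sheaf of the curve $\overline{X_{s_i}}$ has class $s_i-1$, and so has $c=\alpha_i$.

*Step 4: amplitude.* By (4), each $J_w$ preserves $\mathcal C^{\ge0}$. We prove the following by induction on $\ell(w)$.

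- **(a)** $J_w\mathcal C^{\le0}\subset\mathcal C^{\le1}$.
- **(b)** If $P$ is simple of colour $i$ and $s_iw>w$, then $J_w^{-1}P\in\mathcal A$.

Assume (a) for $w$. By adjunction, $F=J_w^{-1}P$ lies in $\mathcal C^{[-1,0]}$. In the triangle
$$J_wH^{-1}(F)[1]\to P\to J_wH^0(F)\xrightarrow{+1},$$
the outer terms lie in $\mathcal C^{[-1,0]}$ and $\mathcal C^{[0,1]}$. The long exact sequence puts both in $\mathcal A$. Since $P$ is simple, one of them vanishes. So $F$ lies in $\mathcal A$ or in $\mathcal A[1]$. But $c(F)=d_Pw^{-1}\alpha_i$ is a positive multiple of a positive root, which excludes $\mathcal A[1]$. This proves (b).

Now let $s_iw>w$ and $F\in\mathcal C^{\le0}$. Then $J_iJ_wF\in\mathcal C^{\le2}$. If its $H^2$ were nonzero, some simple $P$ would satisfy
$$\operatorname{Hom}(J_wF,J_i^{-1}P[-2])\ne0 .$$
If $P$ has colour different from $i$, this contradicts (a) and (4). If $P$ has colour $i$, the group equals $\operatorname{Hom}(F,J_w^{-1}P[-1])$, which vanishes by (b). This proves (a) for $s_iw$.

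We also obtain:

- **(c)** If $P$ is simple of colour $i$ and $ws_i<w$, then $J_wP\in\mathcal A[-1]$.

Indeed, $J_wP=J_{ws_i}P[-1]$ lies in $\mathcal C^{\ge1}\cap\mathcal C^{\le1}$. In particular, $J_{w_0}$ raises all cohomological degrees by exactly one.

*Step 5: normal form.* Write $b=w_0^{\,l}w_k\cdots w_1$ in Garside normal form [D1]. Thus $l\in\mathbb Z$, $w_j\notin\{1,w_0\}$, and $s_iw_j<w_j$ implies $w_{j+1}s_i<w_{j+1}$.

Let $F_0\in\mathcal A$ be a sum of simple objects, one of each colour, and put $F_j=J_{w_j}F_{j-1}$. We claim that the top degree of $F_j$ is $j$, and that for $j\ge1$ every simple quotient of $H^j(F_j)$ has a colour $i$ with $s_iw_j<w_j$.

By induction and the normal-form condition, or by the choice of $F_0$, the object $H^{j-1}(F_{j-1})$ has a simple quotient $P$ whose colour $i$ satisfies $w_js_i<w_j$. By (c), applying $J_{w_j}$ gives a nonzero map from $F_j$ to an object of $\mathcal A[-j]$. Together with (a), this shows that the top degree of $F_j$ is $j$.

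If $P'$ is a simple quotient of $H^j(F_j)$, then $\operatorname{Hom}(F_{j-1},J_{w_j}^{-1}P'[-j])\ne0$. So $J_{w_j}^{-1}P'\notin\mathcal A$, and (b) gives the claim about its colour.

Therefore $J_bF_0$ has top degree $l+k$, and Step 1 gives $l=-k$. The exponent sum of $b$ is then $\sum_j(\ell(w_j)-\ell(w_0))$. It is zero by Step 1, so $k=0$ and $b=1$. ∎

## 4. An intersection inequality

**Proposition 8.** *Let $(f_s)$ be an isotopy with $f_0=\phi_b$. Suppose that $y\in X_{w_0}$ has a neighbourhood $U$ for which*
$$\{p\in L: f_s(p)\in T^*U\text{ for some }s\}\ \text{ is bounded.} \tag{5}$$
*If $f_1(L)$ meets $T_y^*X$ transversely in $N\ge0$ points, then $N\ge\dim H^*\big((J_b\delta)_y\big)$.*

We use the microsupport estimates for proper direct images and non-characteristic tensor products, and the microlocal Morse lemma and inequalities [KS, §5.4]. We also use the following theorem [GKS, §§3–4].

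> **Quantization.** Let $\varphi_s$, for $s$ in an open interval $I\ni0$, be a homogeneous Hamiltonian isotopy of $T^*Y\setminus0$. Let $F_0\in D^b(Y)$. There is a locally bounded complex $\mathcal F$ on $Y\times I$, restricting to $F_0$ at $s=0$, such that the $T^*Y$-component of each nonzero covector of $SS(\mathcal F)$ over $s$ lies in $\varphi_s(SS(F_0)\setminus0)$. The restriction $F_s$ has nonzero microsupport $\varphi_s(SS(F_0)\setminus0)$. If $F_0$ is simple along a Lagrangian piece of its microsupport, then $F_s$ is simple along its image.

Here *simple* means that the local Morse groups for transverse test functions are one-dimensional [KS, §7.5]. Simplicity is not needed when $N=0$, the only case used for Theorems 1 and 2.

For a complex $F$ on $X\times\mathbb R$, put
$$\Lambda(F)=\{(\eta,t):\ \eta\in T_x^*X,\ \ dt-\eta\in SS(F)\text{ at }(x,t)\}\subset T^*X\times\mathbb R .$$
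For a function $u$ on $X$, write $j^1u=\{(du(x),u(x))\}$.

*Proof.* Write $b=\sigma_{i_m}^{\epsilon_m}\cdots\sigma_{i_1}^{\epsilon_1}$ with $\epsilon_k=\pm1$.

**Step 1: a sheaf for $\phi_b(L)$.** Parametrize $\{S<1\}\subset O_i$ by
$$(x,v,S)\longmapsto\big(x,\exp_x(2\arcsin(S^2)\,v)\big),\qquad 0<S<1,$$
where $v$ is a unit vector tangent to the fibre of $\pi_i$, and $\exp$ is taken in that fibre. Attach a collar by allowing $-1<S<1$, and call the resulting manifold $\widetilde O_i$.

The same formula extends both projections to $X$ smoothly, and the first is a fibre bundle. The set $\{S\ge0\}$ is compact. *Along $S=0$, both projections kill the vector $\partial_S$.* This is the reason for the square root in the definition of $S$.

Form the manifold
$$E=\{o\}\times_X\widetilde O_{i_1}\times_X\cdots\times_X\widetilde O_{i_m}.$$
Let $e:E\to X$ be the last endpoint, $S_k$ the function $S$ on the $k$th factor, and $S_b=\sum\epsilon_kS_k$. Put
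$$E'=\{S_k>0\text{ when }\epsilon_k=1,\quad S_k\ge0\text{ when }\epsilon_k=-1\}.$$
This set is locally closed and relatively compact, and $|S_b|\le m$.

The direct images of $\mathbb Q_{\{S>0\}}$ and $\mathbb Q_{\{S\ge0\}}$ in $X\times X$ are $j_!\mathbb Q$ and $Rj_*\mathbb Q$. Proper base change and the Künneth formula therefore give
$$\mathcal G:=Re_*\mathbb Q_{E'}\cong J_b\delta[-m].$$
Define
$$E''=\{(z,t):z\in E',\ t\ge S_b(z)\},\qquad F_0=R(e\times\mathrm{id})_*\mathbb Q_{E''}.$$

Locally, $E''$ is a product of lines and open or closed half-lines. So the covectors in $SS(\mathbb Q_{E''})$ have the form
$$\nu(dt-dS_b)+\sum_k\nu_k\,dS_k,\qquad \nu\ge0,\quad \epsilon_k\nu_k\le0,$$
where $\nu=0$ unless $t=S_b$, and $\nu_k=0$ unless $S_k=0$. Hence a point $(\eta,t)\in\Lambda(F_0)$ yields $z\in\overline{E'}$ with
$$t=S_b(z),\qquad e^*\eta=dS_b-\sum\nu_k\,dS_k .$$

Suppose $S_k(z)=0$. The vector $\partial_S$ in the $k$th factor, with all other components zero, is tangent to $E$ and killed by $de$. Evaluating on it gives $\nu_k=\epsilon_k$, contradicting $\epsilon_k\nu_k\le0$. So all $S_k(z)$ are positive, and $e^*\eta=dS_b$.

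Introduce Lagrange multipliers for the fibre product. The last equation says that there are covectors $p_0\in L,\ p_1,\dots,p_m=\eta$ with $(-p_{k-1},p_k)|_{TO_{i_k}}=\epsilon_k\,dS$. By Lemma 6, this means $p_k=\phi_{i_k}^{\epsilon_k}(p_{k-1})$. Thus $z=z(p_0)$ is determined by $p_0$, and
$$\Lambda(F_0)\subset\Lambda_0:=\{(\phi_b(p),h_0(p)):p\in L\},\qquad h_0(p)=S_b(z(p)).$$
By (1), $dh_0=\phi_b^*\theta|_L$.

We check that $F_0$ is simple along the cone over $\Lambda_0$. Let $j^1u$ pass through a point of $\Lambda_0$, with the graph of $du$ transverse to $\phi_b(L)$ there. By proper base change and the calculation above, the Morse group of $F_0$ for $t-u$ is the local Morse cohomology of $S_b-u\circ e$ at the single point $z(p_0)$.

A null vector of the Hessian at this point gives a solution of the linearized equations $\dot p_k=d\phi_{i_k}^{\epsilon_k}(\dot p_{k-1})$, with $\dot p_0$ tangent to $L$ and $\dot p_m$ tangent to the graph of $du$. By transversality it vanishes. So the critical point is nondegenerate, and the Morse group is one-dimensional.

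**Step 2: test functions.** The map $(s,p)\mapsto(s,f_s(p))$ is a homeomorphism of $[0,1]\times M$. By this and (5), there is a closed ball $\mathbb B\subset L$ about $0$ whose interior contains every $p\in L$ that some $f_s$ sends into $T^*U$ or into the zero section.

Let $h_s$ be the primitive of $f_s^*\theta|_L$ with $h_s(0)=h_0(0)$, and put
$$C=1+\max_{s\in[0,1],\ p\in\mathbb B}|h_s(p)| .$$
The projection $f_1(L)\to X$ is proper over $U$ and has $y$ as a regular value. Shrink $U$ to a coordinate ball in $X_{w_0}$ over which $f_1(L)$ consists of $N$ graphs. On these sheets, $h_1$ defines functions $k_1,\dots,k_N$ on $U$.

Choose a radial bump function $\psi:X\to[0,1]$ supported in $U$. We require a nondegenerate maximum $\psi(y)=1$, and no other critical point in $\{\psi>0\}$. Put
$$u_r=2A-rA(1+2\psi),\qquad 0\le r\le1,$$
so that $u_0=2A$ and $u_1=A(1-2\psi)$. Choose $A>2\max(C,m)$ so large that:

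- **(α)** no point of $X$ has both $|u_1|\le C$ and $du_1\in\bigcup_sf_s(\mathbb B)^{+}$, where $+$ denotes the closed $1$-neighbourhood in a fixed complete metric;
- **(β)** each function $(k_j/A-2)/(1+2\psi)$ has exactly one critical point in $\{\psi\ge1/4\}$, and it is nondegenerate.

Condition (α) holds for large $A$ because $1/2$ is a regular value of $\psi$. Condition (β) holds for large $A$ by $C^2$-convergence to $-2/(1+2\psi)$.

Let $\Omega$ be the union of the graphs of the $du_r$. It is compact, and it lies in the union of $T^*U$ and the zero section.

**Step 3: cutting off the isotopy.** Given a compact subset of $M$, there is a smooth compactly supported Hamiltonian isotopy $g_s$, with $g_0=\mathrm{id}$, for which $\tilde f_s=g_sf_0$ has the following properties on that subset. The maps $\tilde f_s^{\pm1}$ are arbitrarily $C^1$-close to $f_s^{\pm1}$, uniformly in $s$, and $\tilde f_1=f_1$.

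To see this, fix a large disc bundle and subdivide $[0,1]$ finely. On that disc bundle each $f_{s_{j+1}}f_{s_j}^{-1}$ is close to the identity. In a Weinstein neighbourhood of the diagonal, its graph is that of a small closed one-form. This form is exact because $X$ is simply connected. Multiply a small primitive by a fixed cutoff and scale it linearly in time. Concatenating the resulting small isotopies gives $g_s$. We take $g_s$ stationary near the endpoints and extend it constantly in $s$.

The compact set $\bigcup_sf_s^{-1}(\Omega)$ misses the closed set $L\setminus\operatorname{int}\mathbb B$. So we can arrange that, for $p\in L$,
$$\tilde f_s(p)\in\Omega\ \Longrightarrow\ p\in\mathbb B,\quad \tilde f_s(p)\in f_s(\mathbb B)^+,\quad |\tilde h_s(p)|\le C. \tag{6}$$
Here $\tilde h_s$ is the primitive of $\tilde f_s^*\theta|_L$ with $\tilde h_s(0)=h_0(0)$. We also arrange that $\tilde f_1=f_1$ on $\mathbb B$.

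Let $H_s$ be the compactly supported Hamiltonian of $g_s$. At a covector $\nu(dt-\eta)$ with $\nu>0$, take the homogeneous Hamiltonian $\pm\nu H_s(\eta)$, with the sign for which its flow covers $g_s$. Extended by zero where the $dt$-coefficient is nonpositive, it is smooth on $T^*(X\times\mathbb R)\setminus0$.

Quantize its flow to obtain $\mathcal F$ and $F_s$. The induced flow on $T^*X\times\mathbb R$ preserves $dt-\theta$. It therefore carries $\Lambda_0$ to
$$\Lambda_s=\{(\tilde f_s(p),\ \gamma(s)+\tilde h_s(p)):p\in L\}$$
for a smooth function $\gamma$ with $\gamma(0)=0$.

The flow changes $t$ by a bounded amount. So $\mathcal F$ is locally constant for $t\ll0$, and it vanishes there because $F_0$ does.

**Step 4: an invariant.** Put
$$V_s=\operatorname{Cone}\Big(R\Gamma(\{t\le\gamma(s)+u_0\};F_s)\to R\Gamma(\{t\le\gamma(s)+u_1\};F_s)\Big).$$
By (6), (α) and $2A>C$, the set $\Lambda_s$ misses $j^1(\gamma(s)+u)$ for $u=u_0,u_1$ and all $s$.

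For either choice of $u$, let $D_u=\{(x,t,s):t\le\gamma(s)+u(x)\}$. The nonzero covectors of $SS(\mathbb Q_{D_u})$ are the positive multiples of $du+\gamma'ds-dt$ along the boundary.

Suppose a covector of $SS(\mathcal F)$ and one of $SS(\mathbb Q_{D_u})$ sum to a multiple of $ds$. The second is zero, by the disjointness just proved. The first is then zero, by the quantization theorem.

So the tensor product $\mathcal F\otimes\mathbb Q_{D_u}$ is non-characteristic, and its microsupport contains no nonzero multiple of $ds$. Its support is proper over the $s$-line. Its direct image to that line is therefore locally constant. By proper base change,
$$V_0\cong V_1 .$$

**Step 5: a lower bound for $V_0$.** Integrating over $t$ identifies $V_0$ with the cone of the restriction map
$$R\Gamma(X;\mathcal G)\longrightarrow V':=R\Gamma(\{S_b\le u_1\circ e\};\mathbb Q_{E'}).$$
Put $Y_-=\{\psi\le1/4\}$ and $Y_+=\{\psi\le3/4\}$. Since $|S_b|\le m<A/2$,
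$$e^{-1}Y_-\subset\{S_b\le u_1\circ e\}\subset e^{-1}Y_+ .$$
We obtain restriction maps
$$R\Gamma(X;\mathcal G)\to R\Gamma(Y_+;\mathcal G)\to V'\to R\Gamma(Y_-;\mathcal G).$$
The composite of the last two is an isomorphism, because $Y_+\setminus Y_-$ is a half-open shell on which $\mathcal G$ is constant. So the middle map is split injective.

Hence $V_0$ contains the cone of the first map as a direct summand. That cone is $R\Gamma_c(\{\psi>3/4\};\mathcal G)[1]$, which is a shift of $\mathcal G_y$. Therefore
$$\dim H^*(V_0)\ge\dim H^*\big((J_b\delta)_y\big).$$

**Step 6: an upper bound for $V_1$.** Let
$$\Phi(x,t)=\frac{t-\gamma(1)-2A}{A(1+2\psi(x))}.$$
This function is proper, and its level $-r$ is the graph of $\gamma(1)+u_r$. Up to shift, $V_1$ is the cohomology of $F_1$ on the pair $(\{\Phi\le0\},\{\Phi\le-1\})$.

The points with $-1\le\Phi\le0$ and $d\Phi\in SS(F_1)$ correspond to intersections of $\Lambda_1$ with some $j^1(\gamma(1)+u_r)$. None occur for $r=0,1$. At such a point, (6) gives $|u_r|\le C<A/2$, which forces $\psi\ge1/4$.

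The point therefore lies on one of the $N$ hypersurfaces $t=\gamma(1)+k_j(x)$, and it is a critical point of the restriction of $\Phi$ to that hypersurface. By (β), there is at most one for each $j$, and it is nondegenerate.

Since $F_1$ is simple, each such point has a one-dimensional Morse group. The Morse inequalities give $\dim H^*(V_1)\le N$. Steps 4 and 5 complete the proof. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

Suppose $b\ne1$, and that an isotopy from $\tau_b$ to the identity has deflection less than $\pi/2$. Prepending a change of profiles gives an isotopy $f_s$ from $\phi_b$ to the identity with the same deflection.

Choose $w\ne w_0$ as in Proposition 7. The map $\phi_w$ changes $\mu$ by a bounded amount, and $|f_s(p)|\to\infty$ uniformly in $s$ as $|p|\to\infty$. So the isotopy $\phi_wf_s$, from $\phi_{wb}$ to $\phi_w$, also has deflection $\Theta<\pi/2$.

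Let $y=w_0B\in X_{w_0}$. The spaces $\mu(L)=\mathfrak n$ and $\mu(T_y^*X)=\mathfrak n^*$ are orthogonal, being the sums of the positive and of the negative root spaces. Fix $\Theta<\Theta'<\pi/2$. For a small neighbourhood $U$ of $y$, the angle between nonzero elements of $\mathfrak n$ and of $\mu(T^*U)$ exceeds $\Theta'$. Hence $\phi_wf_s$ satisfies (5).

The Lagrangian $\phi_w(L)$ projects into cells of complex dimension at most $\ell(w)<\ell(w_0)$. So it misses $T_y^*X$. Proposition 8 with $N=0$ gives $(J_wJ_b\delta)_y=0$, contradicting the choice of $w$.

For sharpness, deform every profile linearly to the constant $\pi/2$. The resulting twists are the cotangent lifts of the right action of the $s_i$ on $K/T$. If $b$ maps to $1\in W$, this is a $K$-equivariant isotopy from $\tau_b$ to the identity.

Write $\mu=\mu_1+\mu_2$ in the orthogonal decomposition $\mathfrak g=\mathfrak k\oplus\sqrt{-1}\,\mathfrak k$. Since $Z\perp Z^*$, we have $|\mu_1|=|\mu_2|$. By Lemma 4, the isotopy preserves $\mu_1=\frac12\operatorname{Ad}_k\xi$. Therefore
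$$\langle\mu(f_sp),\mu(p)\rangle=|\mu_1(p)|^2+\langle\mu_2(f_sp),\mu_2(p)\rangle\ge0 .$$
The deflection is at most $\pi/2$, and by the first part it equals $\pi/2$. ∎

### Proof of Theorem 1

The homomorphism was constructed in §2. Paths in $\mathscr S$, and in particular paths in $\mathscr S_K$, have deflection $0$. Theorem 2 gives both injectivity statements. ∎

### Proof of Theorem 3

By Sard's theorem, almost every $y$ lies in $X_{w_0}$ and makes all the intersections transverse. For $y\in X_{w_0}$ we have $\mathfrak n\cap\mu(T_y^*X)=0$. So every path in $\mathscr S$ satisfies (5) near $y$, and the intersections are finite.

The map $\tau_wf^n$ is joined to $\phi_{wb^n}$ in $\mathscr S$. Proposition 8 gives
$$\#\big(f^n(L)\cap\tau_w^{-1}(T_y^*X)\big)\ge\dim H^*\big((J_{wb^n}\delta)_y\big). \tag{7}$$

We estimate the right side by the usual weight argument. The functors $J_i^{\pm1}$ lift to mixed Hodge modules [Sa], where the last term in the second triangle of (3) becomes the Tate twist $F(-1)$. Let $(\mathsf T_w)$ be the standard basis of the Hecke algebra, with $q=v^2$. For $x_w\in X_w$, put
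$$\operatorname{ch}F=\sum_{w,j,l}(-1)^j\dim\operatorname{gr}^{\rm wt}_lH^j(F_{x_w})\,v^l\,\mathsf T_w .$$
The Hodge structures on the stalks are constant along the cells, which are affine spaces. Each fibre of $\pi_i$ is the union of a point in one cell and an affine line in another. Hence $\operatorname{ch}(C_iF)=-(\mathsf T_{s_i}+1)\operatorname{ch}F$, and (3) gives
$$\operatorname{ch}(J_iF)=-\mathsf T_{s_i}\operatorname{ch}F,\qquad \operatorname{ch}(J_i^{-1}F)=-q\,\mathsf T_{s_i}^{-1}\operatorname{ch}F .$$

Specialize to $|v|=1$. For $h\in\mathcal H_q$, let $\ell_w(h)$ be the coefficient of $\mathsf T_{w_0}$ in $\mathsf T_wh$. By the triangle inequality, the right side of (7) is at least $|\ell_w(b^n)|$.

If $\ell(x')\le\ell(x)$ in $W$, then $\ell_{w_0x^{-1}}(\mathsf T_{x'})$ equals $1$ for $x'=x$ and $0$ otherwise. So the $\ell_w$ form a basis of the dual space, and $\sum_w|\ell_w|$ is a norm on $\mathcal H_q$. The spectral radius formula proves the first assertion.

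In ADE type, each $\sigma_i$ acts on the first homology of the annulus plumbing by a transvection. On the full exterior algebra it acts by an operator $U_i$ with $(U_i-1)^2=0$. So $\sigma_i\mapsto-U_i$ is a representation of $\mathcal H_{-1}$. The spectral radius of $b$ in this representation is $\prod_\lambda\max(1,|\lambda|)$, which is therefore at most $r_{-1}(b)$. ∎
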